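\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{uniq}{Uniqueness Principle}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
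\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ranexp}{\RR_{\mathrm{an,exp}}}
\newcommand{\Hahn}[1]{\RR(\!(#1)\!)}
\newcommand{\Conv}[1]{\RR\{#1\}}
\numberwithin{equation}{section}

\title{Ilyashenko algebras based on half-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galal, Kaiser and Speissegger stated that Ilyashenko's almost regular germs and the $\log$-$\exp$-analytic germs lie in one Hardy field whose elements are determined by their transserial asymptotic expansions. We give a short proof of their theorem. The analytic continuation theory behind the original argument is replaced by an estimate on discs, and the field is defined by a single recursive formula that involves no choice of basis. The proof also avoids an intermediate assertion of the original argument, to which we give a counterexample.
\end{abstract}

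\maketitle

\section*{Introduction}

The aim of this paper is to give a short and self-contained construction of a quasianalytic Hardy field containing two classes of germs at $+\infty$. The first is the Hardy field $\HH$ of germs definable in the o-minimal structure $\Ranexp$. The second is the class of almost regular germs, which Ilyashenko \cite{Il} introduced to study transition maps of hyperbolic saddles. An almost regular germ is determined by its asymptotic expansion, because the expansion is valid on a complex domain large enough for the Phragm\'en--Lindel\"of principle.

Speissegger \cite{Sp} iterated this argument, using the germs obtained at one stage as coefficients at the next. He obtained a Hardy field $\F$ that contains the almost regular germs, with expansions in powers of $\exp, x, \log, \log\log, \dots$. Galal, Kaiser and Speissegger \cite{GKS} call quasianalytic fields built in this manner \textbf{Ilyashenko fields}. Their main result, made precise in Theorems \ref{monomial_thm}, \ref{construction_thm} and \ref{closure_thm} below, is the following.

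\begin{mainthm}
The field $\HH$ has a multiplicative subgroup $\LL$ with these properties:
\begin{enumerate}
\item distinct elements of $\LL$ lie in distinct archimedean classes;
\item each element of $\HH$ is a convergent Laurent series in finitely many elements of $\LL$;
\item the construction of $\F$ generalizes from iterated logarithms to the monomials in $\LL$ and yields an Ilyashenko field $\K$.
\end{enumerate}
Moreover, $\K$ is a Hardy field, and it extends both $\HH$ and $\F$ together with their asymptotic expansions.
\end{mainthm}

The argument in \cite{GKS} rests on the continuation theorem of Kaiser and Speissegger \cite{KS} and on their bound for the exponential height of compositional inverses. It goes on to study images of standard power domains, builds a field for each admissible basis of a space of monomials, and proves that this field is independent of the basis. Derivatives are then followed through a chain of changes of variable.

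We need none of these steps. The only continuation result we use is the Half-plane Theorem \ref{halfplane_thm}, which Section \ref{halfplane_section} proves directly. It provides algebras of remainders, and each stage of $\K$ is the closure of a ring of finite sums with respect to one of these algebras. Apart from textbook material, we quote only Fact \ref{dmm_fact}, on the description of $\HH$ by terms.

Our expansions hold on smaller domains than those of \cite{GKS}. Some change of domains is needed: Example \ref{counterexample} exhibits a small monomial that is unbounded on every standard power domain, contrary to the Admissibility Theorem of \cite{GKS}.\footnote{All references to \cite{GKS}, \cite{KS} and \cite{Sp} are to the arXiv versions. We have not compared them with the journal versions.} The statement of the Main Theorem is unaffected, and every germ admitted by the construction in \cite{GKS} belongs to our field, with the same expansion.

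Several ingredients are borrowed. The scheme of the induction is that of \cite{Il,Sp,GKS}. The group $\LL$ and the description of $\HH$ in Section \ref{series_section} are those of \cite[Section 2]{KS}, following a suggestion in \cite[Remark 6.31]{DMM2}; we include proofs. Letting the domain depend on the order of the expansion, and handling derivatives through quotients $\psi'/\phi'$, are ideas from \cite{GKS}. The Half-plane Theorem could be deduced from \cite{KS}. What we add is its elementary proof and its use in the definition of $\K$.

We know of no other proof of the Main Theorem. Rolin, Servi and Speissegger \cite{RSS} later obtained transserial expansions for the Hardy fields of many o-minimal structures; they start from a quasianalytic class with expansions in generalized power series, whereas the expansions of almost regular germs may involve logarithms. According to its abstract, the recent preprint \cite{OA} on limit cycles also works with expansions on nested complex domains. We use neither paper.

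Section \ref{results_section} contains the precise statements, and Section \ref{outline_section} describes the proof.

\section{Main definitions and results}\label{results_section}

Let $\C$ be the ring of germs at $+\infty$ of continuous real functions, and let $x$ be the identity germ. We write $f \preceq g$ for $f = O(g)$, and $f \prec g$ if $g$ is eventually nonzero and $f/g \to 0$. As usual, $f \asymp g$ means $f \preceq g \preceq f$, and $f \sim g$ means $f/g \to 1$. The classes of $\asymp$ are the \textbf{archimedean classes}. A germ $f$ is \textbf{small} if $f \prec 1$ and \textbf{large} if $f \succ 1$. For a set $A$ of germs, $A \prec f$ means that $a \prec f$ for all $a \in A$, and similarly for $\preceq$. We denote by $\exp_k$ and $\log_k$ the $k$-th iterates of $\exp$ and $\log$, by $f^{-1}$ a compositional inverse, and by $f^\dagger := f'/f$ a logarithmic derivative.

\begin{fact}[{\cite[Corollary 4.7 and Section 5]{DMM1}}]\label{dmm_fact}
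$\HH$ is a Hardy field, that is, a field of germs closed under differentiation. Each germ in $\HH$ is obtained from $x$ and real constants by finitely many applications of field operations, $\exp$, $\log$ and restricted analytic functions.
\end{fact}

Here a restricted analytic function agrees on $[-1,1]^k$ with a function analytic near that cube, and is zero elsewhere. As in any Hardy field, each germ in $\HH$ has eventually constant sign and has a limit in $\RR \cup \{\pm\infty\}$. So l'H\^opital's rule gives
\begin{equation}\label{hopital}
\lim g'/f' = \lim g/f \qquad \text{for } f,g \in \HH \text{ with } f \text{ large}.
\end{equation}

A \textbf{scale} is a multiplicative group $M$ of positive germs in $\HH$ in which $m \asymp 1$ only for $m=1$. Its elements are called \textbf{monomials}; on them, $<$ and $\prec$ agree. We let $\Hahn{M}$ be the field of series $F = \sum_{m \in M} F_m m$ with real coefficients and reverse well-ordered support. The \textbf{truncation} of $F$ at $p \in M$ is $F_{\ge p} := \sum_{m \ge p} F_m m$.

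\begin{df}[\cite{Sp,GKS}]\label{qaa_df}
Let $K \supseteq \RR$ be a subfield of $\C$, let $M$ be a scale, and let $T:K \to \Hahn{M}$ be an injective $\RR$-algebra homomorphism. We call $(K,M,T)$ a \textbf{quasianalytic asymptotic field}, or \textbf{qaa field}, if for all $h \in K$ and $p \in M$ there is $g \in K$ with
$$Tg = (Th)_{\ge p} \quad\text{and}\quad h-g \prec p.$$
It \textbf{extends} a qaa field $(K_1,M_1,T_1)$ if $K_1 \subseteq K$, $M_1 \subseteq M$ and $T$ agrees with $T_1$ on $K_1$.
\end{df}

All our qaa fields contain $M$ and satisfy $Tm=m$ for $m \in M$. Truncating at the leading monomial then shows that a nonzero $h \in K$ is asymptotic to the leading term of $Th$. Hence, for $h \in K$ and $p \in M$,
\begin{equation}\label{continuity}
h \preceq p \quad\Longrightarrow\quad Th \text{ has no monomial greater than } p.
\end{equation}

Given a scale $M$, we let $\Conv{M}$ be the set of germs $p\,P(m_1,\dots,m_k)$, where $p \in M$, the $m_i \in M$ are small, and $P$ is a real power series converging near the origin. These germs are the \textbf{convergent Laurent series} in elements of $M$.

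\begin{thm}[Monomials]\label{monomial_thm}
There is an $\RR$-vector subspace $\U$ of $\HH$, containing $\log_k$ for all $k \ge 0$, such that $\LL := \exp \U$ is a scale and $\HH = \Conv{\LL}$. Formal expansion of convergent Laurent series defines a qaa field $(\HH,\LL,S)$.
\end{thm}

Every nonzero element of $\U$ is large, since $\LL$ is a scale. Let $\V$ be the set of finite-dimensional subspaces of $\U$, and put $e^V := \{e^v : v \in V\}$ for $V \in \V$. A \textbf{leader} of a nonzero $V \in \V$ is a positive $f \in V$ with $V \preceq f$; up to sign, any basis of $V$ contains one. The space
$$V^- := \{v \in V :\ v \prec f\}$$
does not depend on the leader $f$. It is the kernel of $v \mapsto \lim v/f$, so $V = \RR f \oplus V^-$.

Next we describe the expansions that drive the constructions in \cite{Sp,GKS}. Put $H(a) := \{w \in \CC : \re w > a\}$. The \textbf{standard power domains} are the sets
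$$U_C^\epsilon := \{\zeta + C(1+\zeta)^\epsilon :\ \zeta \in H(0)\}, \qquad C>0,\ 0<\epsilon<1;$$
those with $\epsilon = 1/2$ are the \textbf{standard quadratic domains}. A series with coefficients $a_r$, $r \in \RR$, has \textbf{natural support} if $\{r \le N : a_r \ne 0\}$ is finite for every $N \in \RR$.

\begin{df}\label{standard_df}
A germ $G \in \C$ is a \textbf{standard remainder} if it continues holomorphically to some set $U_C^\epsilon \cap H(a)$ and tends to $0$ at infinity in that set. Let $f \in \U$ be positive. A series $\sum_r a_r e^{-rf}$ with $a_r \in \C$ and natural support is a \textbf{standard expansion} of $h \in \C$ if, for every $N \in \RR$, there is a standard remainder $G_N$ with
$$h - \sum_{r \le N} a_r e^{-rf} = e^{-Nf} \cdot (G_N \circ f).$$
\end{df}

\begin{thm}[Construction]\label{construction_thm}
There are qaa fields $(\K_V, e^V, T_V)$, for $V \in \V$, with the following properties.
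\begin{enumerate}
\item $e^V \subseteq \K_V$, and $T_V m = m$ for $m \in e^V$.
\item If $V \subseteq W$, then $(\K_W,e^W,T_W)$ extends $(\K_V,e^V,T_V)$.
\item Let $f$ be a leader of $V$, and let $h \in \C$ have a standard expansion $\sum a_r e^{-rf}$ with all $a_r \in \K_{V^-}$. Then $h \in \K_V$ and $T_V h = \sum (T_{V^-}a_r)\, e^{-rf}$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.12]{GKS} the fields are indexed by finite tuples of small elements of $\LL$. That statement is obtained from (1) and (2) by taking for $V$ the span of the logarithms of the tuple. Each stage of the constructions in \cite{Sp,GKS}, written in the original variable, is the fraction field of a ring of germs having standard expansions over the preceding stage. So, by (3) and induction, every germ they produce lies in the corresponding $\K_V$ and has the same expansion there.
\end{rmk}

We set $\K := \bigcup_{V \in \V} \K_V$, and we let $T:\K \to \Hahn{\LL}$ be the common extension of the maps $T_V$.

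\begin{thm}[Closure]\label{closure_thm}
\begin{enumerate}
\item $(\K,\LL,T)$ is a qaa field, and it extends every $(\K_V,e^V,T_V)$.
\item It extends the qaa field $\F$ of \cite{Sp}.
\item It extends $(\HH,\LL,S)$.
\item $\K$ is a Hardy field, and $T(h')$ is the termwise derivative of $Th$ for every $h \in \K$.
\end{enumerate}
\end{thm}

\section{Outline of proof and the Half-plane Theorem}\label{outline_section}

Quasianalyticity comes from the following classical statement; compare \cite[Section 24]{IY}.

\begin{uniq}
Let $G$ be bounded and holomorphic on a right half-plane. If $G \preceq e^{-Nx}$ on the real axis for every $N \in \NN$, then $G = 0$.
\end{uniq}

\begin{proof}
Say $|G(w)| \le A$ for $\re w \ge a$. The function $e^{N(w-a)}G(w)$ has exponential type, and it is bounded on the line $\re w = a$ and on $[a,+\infty)$. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded. By the same principle in the half-plane, it is then bounded by $A$. Now let $N \to \infty$.
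\end{proof}

Let $f$ be a leader of $V$. We want to expand germs in powers of $e^{-f}$, with coefficients in $\K_{V^-}$. To form reciprocals, we need complex domains on which the small monomials in $e^V$ remain small. Standard power domains in the variable $f$ are too large for this.

\begin{expl}\label{counterexample}
The germs $x$ and $x/\log x$ belong to the space $\U$ of Section \ref{series_section}, and $m := \exp(-x + x/\log x)$ is small. Consider $z = \zeta + C(1+\zeta)^\epsilon \in U_C^\epsilon$ with $\zeta = 1+iy$ and $y \to +\infty$. Then $\re z = O(y^\epsilon)$, $\im z \sim y$ and $\arg z \to \pi/2$, so
$$\re \frac{z}{\log z} = \frac{\re z \cdot \log|z| + \im z \cdot \arg z}{|\log z|^2} \sim \frac{\pi}{2}\,\frac{y}{(\log y)^2}.$$
Hence $|m(z)| \to \infty$, and $m$ is unbounded on every standard power domain. The pair $(x, x/\log x)$ is thus a counterexample to \cite[Theorem 2.6 and Corollary 2.8]{GKS}. The discrepancy comes from the last display in the proof of \cite[Lemma 4.11]{GKS}, where the product of the imaginary parts has the wrong sign.
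\end{expl}

The remedy is to use every positive $\phi \in \U$ with $\phi \preceq f$ as a coordinate, and to work on ordinary half-planes in these coordinates. The monomial $e^{-\phi}$ is trivially small in the coordinate $\phi$, and the Uniqueness Principle applies in each coordinate. It only remains to compare different coordinates. Below, limits as $\re w \to +\infty$ are always uniform in $\im w$.

\begin{thm}[Half-plane]\label{halfplane_thm}
Let $\phi,\psi \in \U$ be positive with $\psi \prec \phi$. Then $\psi \circ \phi^{-1}$ has a holomorphic continuation to a right half-plane, and its real part tends to $+\infty$ as $\re w \to +\infty$.
\end{thm}

It follows that the germs that are holomorphic, with a limit, on a half-plane in one of these coordinates form an algebra $\B_V$ (Section \ref{remainder_section}). We then set $\K_{\{0\}} := \RR$ and
\begin{equation}\label{definition}
\K_V := \bigcap_{m \in e^V} \big( \K_{V^-}[e^V] + m\B_V \big).
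\end{equation}
Thus $\K_V$ consists of the germs that finite sums approximate to every order. In Sections \ref{construction_section} and \ref{closure_section}, each property of $\K_V$ is checked on finite sums and on remainders separately.

\section{Convergent LE-series}\label{series_section}

In this section we prove Theorem \ref{monomial_thm}, along the lines of \cite[Section 2]{KS}.

\begin{lemma}\label{laurent_lemma}
Let $M$ be a scale.
\begin{enumerate}
\item $\Conv{M}$ is a subfield of $\HH$, and formal expansion is a well-defined embedding $S:\Conv{M} \to \Hahn{M}$. The image of $S$ contains all subseries of its elements.
\item Each nonzero $h \in \Conv{M}$ has the form $cp\,(1+Q(m))$, where $cp$ is the leading term of $Sh$, $m$ is a tuple of small monomials, and $Q$ is a convergent power series with $Q(0)=0$.
\item Each bounded $h \in \Conv{M}$ is a convergent power series in small monomials, and $\Conv{M}$ is closed under substitution of small elements into convergent power series.
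\end{enumerate}
In particular, $(\Conv{M},M,S)$ is a qaa field.
\end{lemma}

\begin{proof}
Consider an expression $qP(m)$ with $P = \sum P_\alpha X^\alpha$, and let $h$ be the germ it defines. The map $\alpha \mapsto qm^\alpha$ is strictly decreasing for the product order on $\NN^k$. By Dickson's lemma, every subset of $\NN^k$ has finitely many minimal elements. So this map has finite fibers and reverse well-ordered image, and $F := \sum P_\alpha qm^\alpha$ belongs to $\Hahn{M}$. Expressions can be multiplied, and they can be added after factoring out the larger of the two monomials $q$. Both $h$ and $F$ respect these operations.

If we keep only the terms of $P$ for which $qm^\alpha$ lies in a given set, we get a convergent expression for the corresponding subseries of $F$. Doing so for the support of $F$ changes neither $F$ nor, by absolute convergence, $h$. Assume this done. If $F=0$, then $P=0$ and $h=0$. Otherwise, let $cp$ be the leading term of $F$. Write $P = \sum_j X^{\alpha_j} Q_j$, where the $\alpha_j$ are the minimal exponents of $P$ and the $Q_j$ converge. Each $qm^{\alpha_j}/p$ is small or equal to $1$. Adding the small ones to the tuple $m$ turns the expression into $p\tilde P(\tilde m)$, and comparing coefficients of $p$ gives $\tilde P(0) = c$. In particular, $h \sim cp$.

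Thus $h=0$ if and only if $F=0$, so $S$ is well defined and injective, and (2) holds. Reciprocals exist by (2). If $h \ne 0$ is bounded, then $p \le 1$ in (2), which gives the first assertion of (3). The second follows by composing power series.
\end{proof}

We call $p$ in (2) the \textbf{leading monomial} of $h$. A germ $h \in \Conv{M}$ is \textbf{purely infinite} if all monomials of $Sh$ are large. These germs, including $0$, form a vector space. By (1), each element of $\Conv{M}$ is the sum of a purely infinite element, a constant and a small element.

Starting from $\M_{-1} := \{1\}$, we define
$$\E_n := \Conv{\M_n}, \qquad \U_n := \{u \in \E_n : u \text{ is purely infinite}\},$$
$$\M_{n+1} := \{x^k e^u :\ k \in \ZZ,\ u \in \U_n\}.$$
So $\E_{-1} = \RR$, $\U_{-1} = \{0\}$ and $\M_0 = x^\ZZ$. The next lemma shows, in particular, that the recursion makes sense.

\begin{lemma}\label{height_lemma}
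Let $n \ge 0$.
\begin{enumerate}
\item $\M_n$ is a scale, and $\M_{n-1}$ is a convex subgroup of $\M_n$.
\item Every nonzero $u \in \U_n$ satisfies $u \succeq x$. If $u \in \U_n \setminus \U_{n-1}$, then $\E_{n-1} \prec u$ and $\log \M_n \prec u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $n=0$. We assume (1) up to $n$, and prove (2) for $n$ and (1) for $n+1$.

Let $u = cp\,(1+Q(m)) \in \U_n$ be nonzero. Since $\M_0$ is convex in $\M_n$ and $p>1$, we have $p \ge x$. Suppose that $p \in \M_{n-1}$. The monomials of $Su$ lie between $1$ and $p$, so they belong to $\M_{n-1}$. By convexity again, $pm^\alpha \in \M_{n-1}$ exactly when all the $m_i$ occurring in $m^\alpha$ belong to $\M_{n-1}$. Replacing the other $m_i$ by $0$ therefore leaves $Su$ unchanged, and $u \in \U_{n-1}$. Consequently, if $u \notin \U_{n-1}$, then $\M_{n-1} \prec p$. This gives $\E_{n-1} \prec u$ and $\log\M_n = \ZZ\log x + \U_{n-1} \prec u$.

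Now let $k \in \ZZ$ and $u \in \U_n$. By (2), the germ $k\log x + u$ is bounded only if $k=0$ and $u=0$, so $\M_{n+1}$ is a scale. It contains $\M_n$, because $\U_{n-1} \subseteq \U_n$. If $x^ke^u \notin \M_n$, then $\log\M_n \prec u \sim k\log x+u$, which proves convexity.
\end{proof}

Since $(x^ke^u)^\dagger = k/x + u'$, the chain rule and induction on $n$ show that each $\E_n$ is closed under differentiation and that
\begin{equation}\label{dagger}
m^\dagger \in \E_{n-1} \qquad\text{for } m \in \M_n,\ n \ge 1.
\end{equation}
We also have $\M_n \circ \exp \subseteq \exp \U_n \subseteq \M_{n+1}$ for $n \ge 0$. This is clear for $n=0$. If it holds for $n$, then $\U_n \circ \exp \subseteq \U_{n+1}$, so $\M_{n+1} \circ \exp = \exp(\ZZ x + \U_n \circ \exp) \subseteq \exp\U_{n+1}$. It follows that the unions
$$\LL := \bigcup_{n,k \ge 0} \M_n \circ \log_k \qquad\text{and}\qquad \U := \bigcup_{n,k \ge 0} \U_n \circ \log_k$$
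are directed and that $\LL = \exp\U$. So $\LL$ is a scale, and $\U$ is the space of purely infinite elements of $\Conv{\LL}$. These are the sets denoted by the same letters in \cite{GKS}.

\begin{proof}[Proof of Theorem \ref{monomial_thm}]
As $x \in \U_0$, each $\log_k$ belongs to $\U$. By Fact \ref{dmm_fact} and Lemma \ref{laurent_lemma}, it remains to check that the field $\Conv{\LL}$ is closed under three operations. We use Lemma \ref{laurent_lemma}(3) for each.

If $h = u+c+\eta$ with $u \in \U$, $c \in \RR$ and $\eta$ small, then $e^h = e^ue^ce^\eta \in \Conv{\LL}$. If $h = cp\,(1+Q(m))$ is positive, then $\log h = \log c + \log p + \log(1+Q(m)) \in \Conv{\LL}$. Finally, let $G$ be a restricted analytic function and $h$ a tuple from $\Conv{\LL}$. If $h$ is eventually outside the unit cube, then $G(h)=0$. Otherwise $h$ is eventually inside the cube and has a limit $c$ there, and $G(h)$ is a convergent power series in $h-c$.
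\end{proof}

\begin{lemma}\label{normal_lemma}
Let $\phi,\psi \in \U$ with $\phi>0$ and $\psi \preceq \phi$.
\begin{enumerate}
\item There are $k \ge 0$ and $n \ge 1$ such that $\phi \circ \exp_k \in \U_n \setminus \U_{n-1}$ and $\psi \circ \exp_k \in \U_n$.
\item There is $W \in \V$ with $W \prec \phi$ such that $\phi$ and $\psi'/\phi'$ belong to $\Conv{e^W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $k$ such that $\Phi := \phi \circ \exp_k$ and $\Psi := \psi \circ \exp_k$ lie in $\bigcup_n \U_n$. After increasing $k$ by one, we have $\Phi \succeq e^x$, so the least $n$ with $\Phi \in \U_n$ is positive. Since $\Psi \preceq \Phi$, Lemma \ref{height_lemma}(2) gives $\Psi \in \U_n$.

(2) Both $\phi$ and $\psi'/\phi' = (\Psi'/\Phi') \circ \log_k$ lie in $\E_n \circ \log_k$. So they are convergent Laurent series in finitely many elements of $\M_n \circ \log_k$. Let $W$ be the span of the logarithms of these elements. Then $W \prec \phi$ by Lemma \ref{height_lemma}(2).
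\end{proof}

\section{Proof of the Half-plane Theorem}\label{halfplane_section}

The germ $\psi \circ \phi^{-1}$ is unchanged when $\phi$ and $\psi$ are both composed on the right with $\exp_k$. By Lemma \ref{normal_lemma}(1), we may therefore assume throughout this section that
$$n \ge 1, \qquad \phi \in \U_n \setminus \U_{n-1}, \qquad \psi \in \U_n.$$
Put $\lambda := \phi^\dagger > 0$. For $p \in \M_{n-1}$ and $j \in \ZZ$, the germ $\phi/p^j$ is positive and large by Lemma \ref{height_lemma}(2). It is therefore increasing, that is, $\lambda > jp^\dagger$. Hence
\begin{equation}\label{slow}
p^\dagger \prec \lambda \qquad\text{for } p \in \M_{n-1}.
\end{equation}

For large real $x$, consider the disc
$$D_x := \{z \in \CC :\ |z-x| < 4/\lambda(x)\}.$$
Its radius is $o(x)$, by \eqref{slow} for the monomial $x$. We say that a germ $g$ \textbf{extends} if, for all large $x$, it continues holomorphically from $D_x \cap \RR$ to $D_x$. We call $g$ \textbf{steady} if it extends and
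$$g(z) = g(x)(1+o(1)).$$
In this section, $o(1)$ refers to $x \to +\infty$ and is uniform in $z \in D_x$. For example, the real multiples of $1$, $1/x$ and $\log x$ are steady. The next lemma is a complex version of a familiar principle for Hardy fields and transseries (see, for instance, \cite{vdH}): a germ $g$ changes little over distances that are small compared with $1/|g^\dagger|$.

\begin{lemma}\label{steady_lemma}
Every nonzero $g \in \E_n$ whose leading monomial belongs to $\M_{n-1}$ is steady.
\end{lemma}

\begin{proof}
We prove this for $g \in \E_j$, by induction on $j = 0,\dots,n$. We may assume that all germs in $\E_{j-1}$ are steady: this is trivial for $j=0$, and it is the inductive hypothesis for $j>0$.

Let $m = x^ke^u \in \M_j$. The germ $u \in \U_{j-1}$ is steady, and either $u=0$ or $u \succ \log x$. So $\log m = k\log x + u$ is steady, and $m$ extends. If $m$ is small, then $\re \log m(z) = (1+o(1))\log m(x) \to -\infty$, that is, $m(z) = o(1)$.

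Now write $g = cp\,(1+Q(m_1,\dots,m_l))$ as in Lemma \ref{laurent_lemma}(2), with all monomials in $\M_j$. By the previous paragraph, $g$ extends and $g(z) = cp(z)(1+o(1))$. The germ $p^\dagger$ is steady, since it is a multiple of $1/x$ if $j=0$ and lies in $\E_{j-1}$ otherwise. Integrating it along the segment from $x$ to $z$ gives, for large $x$,
$$|\log p(z) - \log p(x)| \le 2|p^\dagger(x)| \cdot \frac{4}{\lambda(x)}.$$
The right side tends to $0$ by \eqref{slow}. So $p$ is steady, and hence so is $g$.
\end{proof}

\begin{cor}\label{steady_cor}
If $g \in \E_n$ is positive and large, then $g^\dagger$ is positive and steady.
\end{cor}

\begin{proof}
Let $p$ be the leading monomial of $g$. Then $\log g \sim \log p \to +\infty$, so $g^\dagger \sim p^\dagger > 0$ by \eqref{hopital}. By \eqref{dagger}, the leading monomial of $g^\dagger \in \E_n$ therefore lies in $\M_{n-1}$.
\end{proof}

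\begin{lemma}\label{strip_lemma}
Let $g \in \E_n$ be positive and large, and put $\ell := \log\phi$. Then $\Lambda_g := (\log g) \circ \ell^{-1}$ continues holomorphically to a half-strip $\{\zeta : \re\zeta > a,\ |\im\zeta| < 2\}$ on which $\re \Lambda_g' > 0$.
\end{lemma}

\begin{proof}
By Corollary \ref{steady_cor}, the derivatives $\lambda$ and $g^\dagger$ of $\ell$ and $\log g$ are steady. So $\ell$ and $\log g$ extend and, for large $x$,
$$|\ell(z_1) - \ell(z_2) - \lambda(x)(z_1-z_2)| \le \tfrac14 \lambda(x)|z_1-z_2| \qquad\text{for } z_1,z_2 \in D_x.$$
In particular, $\ell$ is injective on $D_x$. Let $\Delta_x$ be the open disc with center $\ell(x)$ and radius $2$, and let $\zeta \in \Delta_x$. On the circle $|z-x| = 3/\lambda(x)$, the affine function $\ell(x) + \lambda(x)(z-x) - \zeta$ has modulus greater than $1$ and differs from $\ell(z)-\zeta$ by at most $3/4$. By Rouch\'e's theorem, $\zeta \in \ell(D_x)$.

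So $\ell$ has a holomorphic inverse $\Delta_x \to D_x$. By symmetry, this inverse is real at real points, so it continues the germ $\ell^{-1}$. Thus $\Lambda_g$ continues to $\Delta_x$, and there
$$\Lambda_g' = \frac{g^\dagger}{\lambda} \circ \ell^{-1} = \frac{g^\dagger(x)}{\lambda(x)}\,(1+o(1))$$
has positive real part for large $x$. When two discs $\Delta_x$ meet, their intersection is convex and contains a real interval, so the continuations agree on it. These discs cover a half-strip of the required form.
\end{proof}

The lemma implies that $\im\Lambda_g(\zeta)$ has the sign of $\im\zeta$, the property called angle-positivity in \cite{KS}. We finish by applying it to a germ and to a quotient, as is done in \cite[Lemma 4.8]{GKS}.

\begin{proof}[Proof of the Half-plane Theorem]
Let $b \in \RR$ and $g := \psi-b$. Both $g$ and $\phi/g$ are positive and large elements of $\E_n$, and $\Lambda_g(\zeta) + \Lambda_{\phi/g}(\zeta) = \zeta$. By Lemma \ref{strip_lemma}, there is $a$ such that
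$$0 < \re\Lambda_g'(\zeta) < 1 \qquad\text{for } \re\zeta > a,\ |\im\zeta| < 2.$$
Since $\Lambda_g$ is real on the real axis, integration along vertical segments gives $|\im\Lambda_g(\zeta)| \le |\im\zeta|$. For $w \in H(e^a)$, the point $\zeta = \log w$ satisfies $\re\zeta>a$ and $|\im\zeta| < \pi/2$. Therefore
$$w \mapsto b + \exp\Lambda_g(\log w)$$
continues $\psi \circ \phi^{-1}$ to $H(e^a)$ and has real part greater than $b$ there. The continuations obtained for different $b$ agree by the identity theorem, and $b$ is arbitrary.
\end{proof}

\section{Algebras of remainders}\label{remainder_section}

Let $\OO$ be the set of germs in $\C$ that continue holomorphically to a right half-plane and have a finite limit as $\re w \to +\infty$. This is an $\RR$-algebra containing $e^{-x}$. It is closed under substitution of small elements into convergent power series. It is also closed under differentiation, by Cauchy's estimate on discs of radius $1$. For positive $f \in \U$, we set
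$$\B_f := \bigcup\, \{\OO \circ \phi :\ \phi \in \U,\ \phi > 0,\ \phi \preceq f\}.$$
Clearly $\B_g \subseteq \B_f$ if $g \preceq f$.

\begin{lemma}\label{chain_lemma}
The algebras $\OO \circ \phi$, for positive $\phi \in \U$, are totally ordered by inclusion. If $\psi \prec \phi$, then $\OO \circ \psi \subseteq \OO \circ \phi$.
\end{lemma}

\begin{proof}
Whenever $\psi \circ \phi^{-1}$ satisfies the conclusion of the Half-plane Theorem, we have $\OO \circ \psi \circ \phi^{-1} \subseteq \OO$, that is, $\OO \circ \psi \subseteq \OO \circ \phi$. This settles the case $\psi \prec \phi$. If $\psi \asymp \phi$ then, after exchanging them if necessary, $\psi = c\phi + \chi$ with $c>0$, $\chi \in \U$, $\chi \ge 0$ and $\chi \prec \phi$. So $\psi \circ \phi^{-1} = cx + \chi \circ \phi^{-1}$ again satisfies that conclusion.
\end{proof}

\begin{prop}\label{remainder_prop}
Let $f \in \U$ be positive.
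\begin{enumerate}
\item $\B_f$ is an $\RR$-algebra of bounded germs, closed under substitution of small elements into convergent power series.
\item If $W \in \V$ and $W \preceq f$, then $\B_f$ contains every bounded element of $\Conv{e^W}$.
\item If $h \in \B_f$ and $h \preceq e^{-Nf}$ for all $N \in \NN$, then $h=0$.
\item If $h \in \B_f$, then $h$ is differentiable and $h'/f' \in \B_f$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $\B_f$ is the union of a chain of such algebras. Each small $m \in e^W$ equals $e^{-x} \circ (-\log m)$, so it lies in $\B_f$. Thus (2) follows from (1) and Lemma \ref{laurent_lemma}(3).

Now write $h = G \circ \phi$ with $G \in \OO$ and $\phi \preceq f$. In (3), we get $G \preceq e^{-Nx}$ for all $N$, so $G=0$ by the Uniqueness Principle. In (4), we have $h'/f' = (G' \circ \phi) \cdot \phi'/f'$. The first factor lies in $\OO \circ \phi$. The second is bounded by \eqref{hopital}, so it lies in $\B_f$ by Lemma \ref{normal_lemma}(2) and part (2).
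\end{proof}

The next lemma serves only to compare our construction with those of \cite{Sp,GKS}.

\begin{lemma}\label{standard_lemma}
If $G$ is a standard remainder and $f \in \U$ is positive, then $G \circ f \in \B_f$.
\end{lemma}

\begin{proof}
Let $U_C^\epsilon$ be a domain for $G$ as in Definition \ref{standard_df}. It contains every $z$ of sufficiently large modulus with $\re z > 2C|z|^\epsilon$. Indeed, the disc $|\zeta-z| \le 2C|z|^\epsilon$ then lies in $H(0)$, and $C|1+\zeta|^\epsilon < 2C|z|^\epsilon$ on it. So $\zeta - z + C(1+\zeta)^\epsilon$ has a zero in this disc, by Rouch\'e's theorem.

Fix $\delta \in (\epsilon,1)$. By Lemma \ref{normal_lemma}(2), we have $f \in \Conv{e^W}$ for some $W \prec f$. Then $f^\delta \in \Conv{e^W}$ by Lemma \ref{laurent_lemma}(2). Write $f^\delta = u+b$ with $u \in \U$ and $b \in \Conv{e^W}$ bounded, and put $\phi := f-u \in \U$. (For $f = x$, this is $\phi = x-x^\delta$, with $b=0$.) Then $\phi \sim f$, $u>0$ and $u \prec \phi$. Also $b \in \OO \circ \phi$, by Proposition \ref{remainder_prop}(2) for a leader of $W$ and Lemma \ref{chain_lemma}.

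By the Half-plane Theorem, $Z := f \circ \phi^{-1} = x + u \circ \phi^{-1}$ continues to a right half-plane, with $\re Z(w) \to +\infty$ as $\re w \to +\infty$. The identity theorem gives $Z(w) - Z(w)^\delta = w - (b \circ \phi^{-1})(w)$ for large $\re w$, and the right side then has positive real part. So, for large $\re w$,
$$\re Z > \re (Z^\delta) \ge \cos(\delta\pi/2)\,|Z|^\delta > 2C|Z|^\epsilon,$$
and hence $Z(w) \in U_C^\epsilon$. Thus $G \circ Z \in \OO$, and $G \circ f = G \circ Z \circ \phi \in \B_f$.
\end{proof}

\section{Construction}\label{construction_section}

For nonzero $V \in \V$, we put $\B_V := \B_f$, where $f$ is any leader of $V$, and we put $\B_{\{0\}} := \RR$. We define $\K_V$ by induction on $\dim V$, as announced in \eqref{definition}: $\K_{\{0\}} := \RR$ and, for $V \ne \{0\}$,
$$\K_V := \bigcap_{m \in e^V} (\R_V + m\B_V),$$
where $\R_V$ is the subring of $\C$ generated by $\K_{V^-}$ and $e^V$. No choices enter this definition.

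Whenever a leader $f$ of $V$ has been fixed, we write $t := e^{-f}$. By Proposition \ref{remainder_prop}(2), we have $m\B_V \subseteq p\B_V$ for $m \le p$ in $e^V$. The powers of $t$ are coinitial in $e^V$, so it is enough to take $m = t^N$ in the intersection.

\begin{prop}\label{construction_prop}
Let $V \in \V$. Then $\K_V$ is a field, and
$$e^V \subseteq \K_V \subseteq \bigcup_{m \in e^V} m\B_V.$$
There is a unique map $T_V$ that makes $(\K_V,e^V,T_V)$ a qaa field, fixes each element of $e^V$ and, if $V \ne \{0\}$, extends $T_{V^-}$.
\end{prop}

\begin{proof}
We use induction on $\dim V$, the case $V = \{0\}$ being trivial. Fix a leader $f$ of $V$, and write $K := \K_{V^-}$ and $\B := \B_V$.

\medskip\noindent\textbf{Finite sums.}
By induction, each $a \in K$ equals $mb$ for some $m \in e^{V^-}$ and $b \in \B_{V^-} \subseteq \B$. For $\delta>0$, the monomial $mt^\delta$ is small. Hence
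\begin{equation}\label{coefficient}
at^\delta \text{ is a small element of } \B, \qquad\text{for } a \in K,\ \delta>0.
\end{equation}
As $e^{V^-} \subseteq K$, the elements of $\R_V$ are the finite sums $\sum a_rt^r$ with $a_r \in K$ and $r \in \RR$. Suppose that $r$ is least with $a_r \ne 0$. Since $K$ is a field, \eqref{coefficient} shows that the sum is asymptotic to $a_rt^r$ and that $a_rt^r \succ t^N$ for all $N>r$. So a finite sum that lies in $t^N\B$ has $a_r = 0$ for all $r<N$.

\medskip\noindent\textbf{Expansions.}
Let $h \in \K_V$ and, for $N \in \RR$, choose $s_N \in \R_V$ with $h - s_N \in t^N\B$. By the previous paragraph, the coefficient $a_r$ of $t^r$ in $s_N$ is the same for all $N>r$ and all choices of $s_N$. The formal series $\tau h := \sum a_rt^r$ therefore has natural support. The terms of $s_{N+1}$ with $r>N$ lie in $t^N\B$ by \eqref{coefficient}, so
\begin{equation}\label{expansion}
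h - \sum_{r \le N} a_rt^r \in t^N\B \qquad\text{for all } N \in \RR.
\end{equation}
Conversely, if $h \in \C$ satisfies \eqref{expansion} for a series over $K$ with natural support, then $h \in \K_V$ and that series is $\tau h$.

By \eqref{coefficient}, every element of $\R_V$, and hence of $\K_V$, lies in $t^{-d}\B$ for some $d \ge 0$. If $h,\tilde h \in t^{-d}\B$ and $h-s,\ \tilde h-\tilde s \in t^N\B$ with $N \ge 0$, then $h\tilde h - s\tilde s \in t^{N-d}\B$. Letting $N \to \infty$, we see that $\K_V$ is a ring and that $\tau$ is a $K$-algebra homomorphism. It is injective by \eqref{expansion} and Proposition \ref{remainder_prop}(3).

\medskip\noindent\textbf{Reciprocals.}
Let $h \in \K_V$ be nonzero. The first term $a_rt^r$ of $\tau h$ is a unit of $\R_V$, so $h = a_rt^r(1-\eta)$ with $\eta \in \K_V$. All exponents in $\tau\eta$ are positive, so \eqref{expansion} gives $\eta \in t^\delta\B$ for some $\delta>0$. Then $1/(1-\eta) \in \B$ by Proposition \ref{remainder_prop}(1) and, for every $J \in \NN$,
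$$\frac1{1-\eta} = \sum_{j<J}\eta^j + \frac{\eta^J}{1-\eta} \in \K_V + t^{J\delta}\B \subseteq \R_V + t^{J\delta}\B.$$
So $1/(1-\eta) \in \K_V$, and $\K_V$ is a field.

\medskip\noindent\textbf{Truncations.}
The group $e^V$ is the lexicographic product of $t^\RR$ and $e^{V^-}$. Hence
\begin{equation}\label{T_formula}
T_Vh := \sum_r (T_{V^-}a_r)\,t^r, \qquad\text{where } \tau h = \sum_r a_rt^r,
\end{equation}
defines an embedding $\K_V \to \Hahn{e^V}$ that extends $T_{V^-}$ and fixes $e^V$. Let $p = qt^N$ with $q \in e^{V^-}$ and $N \in \RR$. By induction, there is $b \in K$ with $T_{V^-}b = (T_{V^-}a_N)_{\ge q}$ and $a_N - b \prec q$. The finite sum
$$g := \sum_{r<N} a_rt^r + bt^N$$
satisfies $T_Vg = (T_Vh)_{\ge p}$. Choose $\delta>0$ such that $a_r = 0$ for $N < r \le N+\delta$. Then \eqref{expansion} gives $h-g = (a_N-b)t^N + O(t^{N+\delta}) \prec p$. So $(\K_V,e^V,T_V)$ is a qaa field.

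\medskip\noindent\textbf{Uniqueness.}
A second map $\tilde T$ with the stated properties agrees with $T_V$ on $\R_V$. By \eqref{continuity}, the series $T_Vh - \tilde Th = T_V(h-s_N) - \tilde T(h-s_N)$ has no monomial greater than $t^N$. As $N$ is arbitrary, it is zero.
\end{proof}

By uniqueness, the description of $\K_V$ and $T_V$ by \eqref{expansion} and \eqref{T_formula} is valid for every leader of $V$.

\begin{proof}[Proof of the Construction Theorem]
Part (1) is contained in Proposition \ref{construction_prop}.

We prove (2) by induction on $\dim W$, the case $W = \{0\}$ being trivial. If $V \subseteq W^-$, then $\K_W$ extends $\K_{W^-}$, which extends $\K_V$ by induction. Otherwise, a leader of $V$ is also a leader of $W$. Then $\B_V = \B_W$ and $V^- \subseteq W^-$, and $\K_{W^-}$ extends $\K_{V^-}$ by induction. So an expansion \eqref{expansion} for $V$ is also one for $W$, and \eqref{T_formula} gives the same series in both cases.

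For (3), note that a standard expansion satisfies \eqref{expansion}, by Lemma \ref{standard_lemma}.
\end{proof}

\section{Proof of the Closure Theorem}\label{closure_section}

The fields $\K_V$ form a directed system. Given $h \in \K$ and $p \in \LL$, there is $V \in \V$ with $h \in \K_V$ and $p \in e^V$. This proves part (1).

\subsection*{The field $\F$}
We recall from \cite[Section 4]{Sp} that $\F$ is the union of fields $\F_k$ with expansion maps $T_k$, starting from $\F_{-1} = \RR$. For $k \ge 0$, the field $\F_k$ is the fraction field of a ring of germs $h$, each of which has a standard expansion
$$\sum_{r \ge 0} (a_r \circ \log)\,e^{-rx}, \qquad a_r \in \F_{k-1},$$
valid on a standard quadratic domain. For such $h$, one sets $T_kh := \sum ((T_{k-1}a_r) \circ \log)\,e^{-rx}$. The monomials of $\F$ are the products of real powers of $\exp,x,\log,\log_2,\dots$, and these lie in $\LL$.

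Let $V(j,k)$ be the span of $\log_j,\dots,\log_{j+k}$. We claim that, for all $j \ge 0$ and $h \in \F_k$,
$$h \circ \log_j \in \K_{V(j,k)} \quad\text{and}\quad T(h \circ \log_j) = (T_kh) \circ \log_j.$$
This is trivial for $k=-1$. For $k \ge 0$, it suffices to treat germs $h$ as above. The germ $f := \log_j$ is a leader of $V(j,k)$, and $V(j,k)^- = V(j+1,k-1)$. Moreover, $h \circ f$ has the standard expansion $\sum (a_r \circ \log_{j+1})\,e^{-rf}$. So the claim follows by induction on $k$ from Theorem \ref{construction_thm}(3). The case $j=0$ is part (2).

\subsection*{The field $\HH$}
Since $\HH = \bigcup_{V \in \V} \Conv{e^V}$, part (3) is a consequence of the next lemma.

\begin{lemma}\label{convergent_lemma}
For $V \in \V$, we have $\Conv{e^V} \subseteq \K_V$, and $T = S$ on $\Conv{e^V}$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$; assume $V \ne \{0\}$ and fix a leader. It suffices to consider $h = P(m,p)$, where $P(X,Y) = \sum_\beta P_\beta(X)Y^\beta$ converges, the $m_i \in e^{V^-}$ are small, and the $p_j \in e^V \setminus e^{V^-}$ are small. Choose $\delta>0$ with $p_j \le t^\delta$ for all $j$, and put
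$$s_J := \sum_{|\beta|<J} P_\beta(m)\,p^\beta \qquad\text{for } J \in \NN.$$
By induction, $s_J \in \R_V$ and $Ts_J = Ss_J$. By Taylor's formula, $h - s_J \preceq t^{J\delta}$, so $h - s_J \in t^{J\delta}\B_V$ by Proposition \ref{remainder_prop}(2). Hence $h \in \K_V$. By \eqref{continuity}, the series $Th - Sh = T(h-s_J) - S(h-s_J) \in \Hahn{e^V}$ has no monomial greater than $t^{J\delta}$, for any $J$. So it is zero.
\end{proof}

\subsection*{Closure under differentiation}
Every germ in $\K$ is differentiable, by Propositions \ref{construction_prop} and \ref{remainder_prop}(4).

\begin{prop}\label{derivative_prop}
Let $f$ be a leader of $V \in \V$, and put $\partial h := h'/f'$. There is $W \in \V$, containing $V$ and with leader $f$, such that $\partial\K_V \subseteq \K_W$.
\end{prop}

\begin{proof}
We use induction on $\dim V$. We first find $Z \in \V$ with $V^- \subseteq Z \prec f$ and $\partial\K_{V^-} \subseteq \K_Z$. If $V^- = \{0\}$, take $Z := \{0\}$. Otherwise, let $g$ be a leader of $V^-$. By induction, there is $Z_1 \supseteq V^-$ with leader $g$ such that $a'/g' \in \K_{Z_1}$ for all $a \in \K_{V^-}$. By Lemmas \ref{normal_lemma}(2) and \ref{convergent_lemma}, there is $Z_2 \prec f$ with $g'/f' \in \K_{Z_2}$. Since $\partial a = (a'/g')(g'/f')$, we can take $Z := Z_1+Z_2$.

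Put $W := \RR f + Z$, so that $W^- = Z$ and $\B_W = \B_V$. For every differentiable germ $a$, we have
$$\partial(at^r) = (\partial a - ra)\,t^r.$$
For $a \in \K_{V^-}$, this gives $\partial\R_V \subseteq \R_W$. For $a \in \B_V$, it gives $\partial(t^N\B_V) \subseteq t^N\B_W$, by Proposition \ref{remainder_prop}(4). So $\partial\K_V \subseteq \R_W + t^N\B_W$ for every $N$, as required.
\end{proof}

Since $f' \in \HH \subseteq \K$, the proposition shows that $\K$ is a Hardy field.

It remains to identify $T(h')$. Let $v_1,\dots,v_d$ be a basis of $V$, and write $\log m = \sum_i r_i(m)v_i$ for $m \in e^V$. The \textbf{termwise derivative} of $F \in \Hahn{e^V}$ is
$$F' := \sum_m F_m\,S(m') = \sum_{i=1}^d S(v_i') \sum_m r_i(m)F_m\,m.$$
The first formula does not involve $V$ or its basis. The second shows that $F \mapsto F'$ is a well-defined derivation with values in $\Hahn{\LL}$.

We prove that $T(h') = (Th)'$ for $h \in \K_V$ by induction on $\dim V$, the case $V = \{0\}$ being trivial. In the notation of Proposition \ref{derivative_prop}, each $\partial v_i = e^{-v_i}\partial(e^{v_i})$ lies in $\K_W$, and it is bounded by \eqref{hopital}. So $F \mapsto F'/S(f')$ maps $\Hahn{e^V}$ into $\Hahn{e^W}$ and does not increase leading monomials. Consider the additive map
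$$D:\K_V \to \Hahn{e^W}, \qquad Dh := T(\partial h) - (Th)'/S(f').$$
It vanishes on $e^V$ and, by induction, on $\K_{V^-}$. By the Leibniz rule, it vanishes on $\R_V$. Given $h \in \K_V$ and $N$, write $h = s+\rho$ with $s \in \R_V$ and $\rho \in t^N\B_V$. Both $\rho$ and $\partial\rho$ are $O(t^N)$, so $Dh = D\rho$ has no monomial greater than $t^N$, by \eqref{continuity}. The powers of $t$ are coinitial in $e^W$, so $Dh=0$. This proves part (4), and completes the proof of the Closure Theorem and of the Main Theorem. \qed

\section{Concluding remarks}

By \eqref{T_formula}, the expansion of a germ in $\K_V$ is an iterated series with natural support at each stage, as in \cite{GKS}. Its support thus has reverse order type at most $\omega^{\dim V}$. Since $e^V$ lies in a single group $\M_n \circ \log_k$, the expansion is an LE-series in the sense of \cite{DMM2}, once the elements of $\LL$ are identified with convergent LE-monomials.

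We do not claim that $\K_V$ consists only of germs with standard expansions. The algebras $\B_V$ admit remainders on smaller domains, and Example \ref{counterexample} is the reason for allowing them. The questions raised in \cite{GKS} about closure under composition and integration are not addressed here.

\end{document}
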